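\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\bbZ}{\mathbb Z}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbH}{\mathbb H}
\newcommand{\PD}{\operatorname{PD}}
\newcommand{\sgn}{\operatorname{sgn}}

\title{Failure of cancellation for symplectic four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct closed four-manifolds with arbitrarily many deformation inequivalent symplectic forms, all of which become deformation equivalent after taking the product with a two-torus. The forms stay inequivalent after taking the product with any other closed surface. We classify all finite products of these symplectic manifolds. As an application, we show that Cartesian roots and factorizations of closed symplectic manifolds are not unique up to deformation, even when all the factors are diffeomorphic.
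\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two symplectic manifolds are \emph{deformation equivalent} if, after identifying them by some diffeomorphism, their forms are joined by a path of symplectic forms. The first closed four-manifolds with inequivalent forms were found by McMullen and Taubes \cite{MT}, and further examples are due to LeBrun \cite{Le}, Smith \cite{Sm} and Vidussi \cite{Vi}. Let $X$ and $X'$ be inequivalent closed symplectic four-manifolds, and let $Y$ be a closed symplectic manifold. The \emph{cancellation problem} asks whether $X\times Y$ and $X'\times Y$ must be inequivalent.

For $Y=S^2$ a positive answer would imply the open half of Donaldson's four-six question \cite[\S 14.1]{MS}: if $X$ and $X'$ are homeomorphic and their products with $S^2$ are equivalent, are they diffeomorphic? Inequivalence is known to persist under products in many cases. For $Y=S^2$ this goes back to \cite{Ru}, \cite{RT} and \cite{IP}, and for tori to \cite{Sm}. The closest earlier work is that of Hirschi and Wang \cite{HW}. They consider two forms on a simply connected four-manifold of non-zero signature whose first Chern classes are not related by any cohomology equivalence. They prove that such forms stay inequivalent after multiplication by any power of any closed surface. They also treat an aspherical example of McMullen and Taubes, with $Y$ a complex projective space or a power of $S^2$.

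We show that the cancellation problem has a negative answer for $Y=T^2$, even when $X$ and $X'$ are the same smooth manifold. For every prime $p\geq5$, {\bf Theorem \ref{cancel}} gives $(p-1)/2$ pairwise inequivalent symplectic forms on one closed aspherical four-manifold, whose products with $T^2$ are all equivalent. The forms are distinguished by the orbits of their first Chern classes under homotopy equivalences, so this invariant can be lost in a product. We know of no earlier example of inequivalent forms on a closed four-manifold that become equivalent after multiplication by a closed symplectic manifold.

The result follows from {\bf Theorem \ref{classification}}, which classifies the products of any number of our four-manifolds with tori and with a fixed symplectic manifold whose fundamental group has trivial center. The same classification gives, for each $m\geq2$, two forms on a four-manifold whose $n$-th Cartesian powers are equivalent exactly when $m$ divides $n$ ({\bf Corollary \ref{roots}}). Our examples depend on the center of the fundamental group. They do not decide Donaldson's question, nor the cancellation problem for simply connected four-manifolds.

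The construction combines three known ideas. Following McMullen and Taubes \cite{MT}, we use different fibrations of a branched cover of a three-manifold and compare their Euler classes. As in Smith's work \cite{Sm}, the forms differ in the orientations they give to a collection of disjoint tori. Finally, an additional circle factor can absorb an automorphism of a finite cyclic group of translations. This is the mechanism behind the classical failures of cancellation for smooth manifolds \cite{Ch}, \cite{CR} (see also \cite{KS}, and \cite{Fu} for projective varieties). The new point is to arrange that this automorphism leaves the smooth four-manifold unchanged while permuting its deformation classes, and to determine exactly which products can detect the permutation.

Section \ref{preparation} collects general lemmas. In Section \ref{construction} we construct the four-manifolds and study their Chern classes and fundamental groups. The classification of products occupies Section \ref{products}, and Section \ref{applications} contains the applications.

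\subsection{Notations and Conventions}
Symplectic manifolds are closed and connected, and products carry the product form. We write $P\sim P'$ for deformation equivalence. Homology and cohomology have rational coefficients unless others are indicated. We put $S^1=\bbR/\bbZ$, and $T^{2r}$ is the product of $r$ two-tori with area forms.

Throughout, $p\geq5$ is a prime and $k=(p-1)/2$. We write $A=\bbZ/p$, and $A^*$ for its group of units. A \emph{half-system} is a subset $\Phi\subset A^*$ that contains exactly one element of each pair $\{s,-s\}$. If $\Phi$ is a half-system, so is $v\Phi$ for every $v\in A^*$.

\section{Preparatory results}\label{preparation}

\subsection{Cosymplectic manifolds}

\begin{definition}
A \emph{cosymplectic $A$-manifold} is a closed connected manifold $Z$ of dimension $2m+1$ with an action of $A$, a closed invariant $1$-form $\alpha$ and a closed invariant $2$-form $\eta$, such that $\alpha\wedge\eta^m$ is a volume form. For $v\in A^*$ we put
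$$Z[v]=(Z\times S^1)/A,\qquad a\cdot(z,\theta)=(a\cdot z,\ \theta+va/p).$$
The action is free, and $\alpha\wedge d\theta+\eta$ descends to a symplectic form on $Z[v]$.
\end{definition}

Forms of this kind go back to Thurston \cite{Th}. If $A$ acts trivially on $Z$, then $Z[v]$ does not depend on $v$, and it is deformation equivalent to $(Z\times S^1,\alpha\wedge d\theta+\eta)$. The case $Z=S^1$ gives $T^2$.

\begin{prop}\label{transfer}
Let $Z_1,\dots,Z_n$ be cosymplectic $A$-manifolds, and let $v_i,w_i\in A^*$ satisfy $\prod v_i=\prod w_i$. Then
$$Z_1[v_1]\times\dots\times Z_n[v_n]\ \sim\ Z_1[w_1]\times\dots\times Z_n[w_n].$$
\end{prop}

\begin{proof}
The group $SL_n(\bbZ/p)$ is generated by elementary matrices. Hence there is $B\in SL_n(\bbZ)$ congruent modulo $p$ to the diagonal matrix with entries $w_i/v_i$. The diffeomorphism $\mathrm{id}\times B$ of $\prod Z_i\times(S^1)^n$ takes the action of $A^n$ defined by the $v_i$ to the action defined by the $w_i$. It therefore descends to a diffeomorphism between the two products.

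For a real $n\times n$ matrix $C$, consider the closed $A^n$-invariant form
$$\Omega_C=\sum_{i,j}C_{ij}\,\alpha_i\wedge d\theta_j+\sum_i\eta_i .$$
The form on the first product is $\Omega_I$, and the form on the second pulls back to $\Omega_B$. A non-zero term in the top power of $\Omega_C$ contains all the $d\theta_j$, so it contains each of the $n$ forms $\alpha_i\wedge\sum_jC_{ij}d\theta_j$ exactly once. The top power of $\Omega_C$ is thus $\det C$ times that of $\Omega_I$. A path from $I$ to $B$ in $SL_n(\bbR)$ now gives a path of symplectic forms from $\Omega_I$ to $\Omega_B$.
\end{proof}

\subsection{Fuchsian groups}
By a Fuchsian group we mean a discrete cocompact group of orientation-preserving isometries of the hyperbolic plane $\bbH^2$. We use the following standard facts. See \cite{Ka} for the first two and \cite{Ma} for the third.
\begin{enumerate}
\item[(F1)] A non-trivial element of finite order is a rotation about a unique point of $\bbH^2$.
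\item[(F2)] A non-trivial normal subgroup has trivial centralizer. In particular the center is trivial.
\item[(F3)] Every isomorphism between Fuchsian groups is induced by a homeomorphism of $\bbH^2$. Consequently it multiplies the angles of all rotations by the same sign.
\end{enumerate}

\subsection{Direct products of groups}
A group is \emph{indecomposable} if it is non-trivial and is not the direct product of two non-trivial groups.

\begin{lemm}\label{factors}
Let $K=K_0\times\dots\times K_n$ be a group with trivial center, and let $H$ be an indecomposable direct factor of $K$. Then $H\subset K_j$ for some $j$. If this $K_j$ is indecomposable, then $H=K_j$.
\end{lemm}

\begin{proof}
Write $K=H\times H'$. As the center is trivial, $H$ is the centralizer of $H'$. Centralizers in a direct product are computed factor by factor, so $H=\prod_j(H\cap K_j)$. This gives the first claim. Exchanging the roles of the two decompositions gives $K_j=(K_j\cap H)\times(K_j\cap H')$, and the second claim follows.
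\end{proof}

\subsection{Families of homotopy equivalences}

\begin{lemm}\label{vanishing}
Let $W$ and $Y$ be connected finite complexes with base points $w_0$ and $y_0$. Let $F\colon W\times Y\to Y$ be a map such that $F(w_0,\cdot)$ is a homotopy equivalence, and put $g=F(\cdot,y_0)\colon W\to Y$. If $g^*$ vanishes on $H^1(Y)$, then it vanishes on $H^2(Y)$.
\end{lemm}

\begin{proof}
After composing $F$ with a homotopy inverse of $F(w_0,\cdot)$, we may assume that $F(w_0,\cdot)$ acts as the identity on cohomology. Let $U$ be the $H^*(W)$-linear algebra endomorphism of $H^*(W)\otimes H^*(Y)$ that extends $F^*$. Then $U-1$ raises the degree in $H^*(W)$, so it is nilpotent and $\log U$ is a derivation. Write $\log U=D_1+D_2+\cdots$, where $D_j$ raises the degree in $H^*(W)$ by $j$. Each $D_j$ is an $H^*(W)$-linear derivation of total degree zero.

By hypothesis $U$ fixes $H^1(Y)$, so $D_1$ vanishes there. Let $0\neq c\in H^2(Y)$. The component of $Uc$ in $H^2(W)\otimes H^0(Y)$ is
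$$g^*c=D_2c+\tfrac12D_1^2c=D_2c,$$
since $D_1c\in H^1(W)\otimes H^1(Y)$. Let $m$ be minimal with $c^m=0$. Then $0=D_2(c^m)=m\,(g^*c)\otimes c^{m-1}$, and hence $g^*c=0$.
\end{proof}

\section{Construction of the four-manifolds}\label{construction}

In this Section we attach to each half-system $\Phi$ a deformation class of symplectic forms on a four-manifold $X$ that depends only on $p$.

\subsection{Set-up}
Let $\Sigma$ be a closed oriented surface of genus $k\geq2$. Choose disjoint oriented simple closed curves $\gamma_1,\dots,\gamma_k$ with connected complement. Their homology classes are linearly independent. Let $\gamma_{-s}$ be $\gamma_s$ with the opposite orientation, so that $\gamma_s$ is defined for all $s\in A^*$.

Choose disjoint annular neighborhoods of the curves. On the annulus around $\gamma_s$ take oriented coordinates $(x,y)\in S^1\times[-1,1]$ in which $\gamma_s$ is the circle $y=0$, oriented by $x$. The coordinates for $\gamma_{-s}$ are taken to be $(-x,-y)$.

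Let $N=\Sigma\times S^1$, with coordinate $t$ on the second factor, and let $\zeta\in H_1(N)$ be the class of that factor. Consider the link with $3k$ components
$$L=\bigcup_{s=1}^k\gamma_s\times\{-\tfrac14,\,0,\,\tfrac14\}\subset N.$$
Define $2$-chains with coefficients in $A$ by
$$E_s=\gamma_s\times[-\tfrac14,0]-\gamma_s\times[0,\tfrac14],\qquad E=\sum_{s=1}^ks\,E_s .$$
Since $E_{-s}=-E_s$, the sum may be taken over any half-system. Intersection with $E$ defines a homomorphism $\chi\colon\pi_1(N\setminus L)\to A$. We fix its sign so that, for every $s\in A^*$, its values on the positive meridians of the oriented curves
$$\gamma_s\times\{-\tfrac14\},\qquad\gamma_s\times\{0\},\qquad\gamma_s\times\{\tfrac14\}$$
are respectively
\begin{equation}\label{weights}
s,\qquad-2s,\qquad s.
\end{equation}

These values are non-zero. Thus $\chi$ defines a connected cover $\pi\colon M\to N$ with deck group $A$, totally branched along $L$. Near the component $\gamma_s\times\{t_0\}$ we use the coordinates $x$ and $z=y+i(t-t_0)$ on $N$. We give $M$ the smooth structure in which $\pi$ is $(x,w)\mapsto(x,w^p)$, and we orient $M$ by $\pi$. Put
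$$X=(M\times S^1)/A,\qquad a\cdot(u,\theta)=(a\cdot u,\ \theta+a/p),$$
and let $q\colon X\to N$ be the projection.

For a half-system $\Phi$, let $L_\Phi$ denote $L$ oriented by the curves $\gamma_s$ with $s\in\Phi$.

\subsection{The symplectic forms}

\begin{definition}
A pair $(\alpha,\eta)$ of forms on $M$ is \emph{$\Phi$-admissible} if
\begin{enumerate}
\item $\alpha=\pi^*(dt+\beta)$, where $\beta$ is a closed $1$-form on $\Sigma$ that is positive on the tangent vectors of $\gamma_s$ for every $s\in\Phi$;
\item $\eta$ is a closed $A$-invariant $2$-form with $\alpha\wedge\eta>0$.
\end{enumerate}
\end{definition}

\begin{lemm}\label{admissible}
The space of $\Phi$-admissible pairs is non-empty and path connected.
\end{lemm}

\begin{proof}
There is a class in $H^1(\Sigma)$ that is positive on $\gamma_s$ for all $s\in\Phi$. Adding an exact form to a representative makes it pointwise positive along these disjoint curves. So the forms $\beta$ in (1) make up a non-empty convex set. For fixed $\beta$, the forms $\eta$ in (2) also make up a convex set. It therefore suffices to find, for each compact segment of forms $\beta$, a single $\eta$ that works along the whole segment.

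Let $\nu$ be a positive area form on $\Sigma$. Then $\alpha\wedge\pi^*\nu=\pi^*(dt\wedge\nu)$ is non-negative, and it is positive away from $\pi^{-1}(L)$. Near each component of $\pi^{-1}(L)$ take the form $\pm b(|w|)\,i\,dw\wedge d\bar w$, where $b$ is a bump function equal to $1$ near $0$. Let $\tau$ be the sum of these forms. It is closed and $A$-invariant. Along each component, $\alpha(\partial_x)$ is non-zero with a sign determined by $\Phi$. We can therefore choose the signs so that $\alpha\wedge\tau>0$ along $\pi^{-1}(L)$. By compactness, $\eta=\pi^*\nu+\epsilon\tau$ works along the whole segment for small $\epsilon>0$.
\end{proof}

A $\Phi$-admissible pair makes $M$ a cosymplectic $A$-manifold $M_\Phi$. By {\bf Lemma \ref{admissible}}, the deformation class of $M_\Phi[v]$ depends only on $\Phi$ and $v$. We put
$$X_\Phi=M_\Phi[1].$$
All the $X_\Phi$ have the same underlying oriented manifold $X$.

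\subsection{Symmetries}

\begin{prop}\label{symmetry}
For every half-system $\Phi$ and every $v\in A^*$ we have
$$M_\Phi[v]\sim X_{v\Phi}\qquad\text{and}\qquad X_{-\Phi}\sim X_\Phi.$$
\end{prop}

\begin{proof}
For each $s$, identify the annulus of $\gamma_s$ with that of $\gamma_{vs}$ by their coordinates. The complement of the annuli is a sphere with $2k$ holes, so these identifications extend to an orientation-preserving diffeomorphism $h$ of $\Sigma$.

The map $H=h\times\mathrm{id}$ preserves $L$ and takes $E_s$ to $E_{vs}$. Hence $H_*E=v^{-1}E$ and $\chi\circ H_*=v\chi$. It follows that $H$ lifts to a homeomorphism $\widetilde H$ of $M$ with
$$\widetilde H(a\cdot u)=(va)\cdot\widetilde H(u).$$
The lift is a diffeomorphism, because $H$ acts on the normal discs of $L$ by linear isometries. The map $\widetilde H\times\mathrm{id}$ descends to a diffeomorphism $M[v]\to M[1]$, and $\widetilde H$ carries $\Phi$-admissible pairs to $v\Phi$-admissible pairs. This proves the first equivalence.

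Now let $R$ be the reflection $t\mapsto-t$ of $N$. It preserves $L$ and each $E_s$, and it reverses the orientation of $N$. Thus $\chi\circ R_*=-\chi$. As before, $R$ lifts to a diffeomorphism $\widetilde R$ with $\widetilde R(a\cdot u)=(-a)\cdot\widetilde R(u)$. The map $(u,\theta)\mapsto(\widetilde Ru,-\theta)$ descends to $X$, and it pulls $\alpha\wedge d\theta+\eta$ back to
$$(-\widetilde R^*\alpha)\wedge d\theta+\widetilde R^*\eta.$$
Here $-\widetilde R^*\alpha=\pi^*(dt-\beta)$ and $(-\widetilde R^*\alpha)\wedge\widetilde R^*\eta>0$. So the new pair is $(-\Phi)$-admissible.
\end{proof}

\subsection{The first Chern class}
Define $e_\Phi\in H^2(N)$ by
\begin{equation}\label{euler}
e_\Phi\cap[N]=(2-2k)\,\zeta-3\Bigl(1-\frac1p\Bigr)\sum_{s\in\Phi}[\gamma_s].
\end{equation}

\begin{lemm}\label{chern}
The map $q^*\colon H^*(N)\to H^*(X)$ is injective, and $c_1(X_\Phi)=q^*e_\Phi$.
\end{lemm}

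\begin{proof}
Both statements can be checked on the finite cover $M\times S^1$ of $X$. The first holds because $\pi^*$ is injective.

The symplectic vector bundle $T(M\times S^1)$ is the orthogonal sum of the plane field $\ker\alpha\subset TM$ and the trivial plane field spanned by $\ker\eta$ and $\partial_\theta$. Its first Chern class is therefore the Euler class $e(\ker\alpha)$.

On $N$, the oriented plane field $\ker(dt+\beta)$ projects isomorphically to $T\Sigma$. Its Euler class is $(2-2k)\PD(\zeta)$. The differential
$$d\pi\colon\ker\alpha\longrightarrow\pi^*\ker(dt+\beta)$$
is an orientation-preserving isomorphism away from $\pi^{-1}(L)$. Near $\pi^{-1}(L)$, use the coordinates of the curves $\gamma_s$ with $s\in\Phi$. The two plane fields then project isomorphically to the $w$-plane and the $z$-plane, preserving orientation, and $d\pi$ becomes multiplication by $pw^{p-1}$. If $\widetilde L_\Phi$ is the oriented preimage of $L_\Phi$, we obtain
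$$e(\ker\alpha)=(2-2k)\,\pi^*\PD(\zeta)-(p-1)\PD[\widetilde L_\Phi].$$
Finally, $\pi^*\PD[L_\Phi]=p\PD[\widetilde L_\Phi]$ and $[L_\Phi]=3\sum_{s\in\Phi}[\gamma_s]$.
\end{proof}

\subsection{The fundamental group}
Let $Q$ be the group of all lifts of elements of $A$ to the universal cover $\widetilde M$. It is the fundamental group of the orbifold $M/A$, whose underlying space is $N$ and whose singular locus is $L$. The homomorphism $\chi$ descends to the natural map $Q\to A$. From the definition of $X$ we have
\begin{equation}\label{group}
G:=\pi_1(X)=\{(g,m)\in Q\times\bbZ\ :\ m\equiv\chi(g)\bmod p\},
\end{equation}
where $(g,m)$ acts on $\widetilde M\times\bbR$ by $(u,\theta)\mapsto(gu,\theta+m/p)$. The element $\vartheta=(1,p)$ is central, and $G/\langle\vartheta\rangle=Q$.

Call a primitive class $\xi\in H^1(N;\bbZ)=\operatorname{Hom}(Q,\bbZ)$ \emph{generic} if it is non-zero on $\zeta$ and on every $\gamma_s$. Such a class is represented by a form $\xi(\zeta)\,dt+\beta$, where $\beta$ is a closed form on $\Sigma$ that restricts to a nowhere zero form on each $\gamma_s$. This form defines a fibration $N\to S^1$ with connected fibers transverse to $L$. Each fiber is an unramified cover of $\Sigma$. With cone points of order $p$ at its intersections with $L$, it is a hyperbolic orbifold. We orient it using $\xi$ and the orientation of $N$. We obtain an exact sequence
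$$1\longrightarrow\Delta_\xi\longrightarrow Q\overset{\xi}{\longrightarrow}\bbZ\longrightarrow1$$
with $\Delta_\xi$ Fuchsian, and a homeomorphism $\widetilde M\cong\bbH^2\times\bbR$ under which $\Delta_\xi$ acts on the first factor.

In particular $X$ is aspherical. Since $Q$ acts properly on a contractible space with quotient $N$, its rational homology and cohomology are those of $N$. Under this identification, $q^*$ is induced by $G\to Q$.

For an oriented component $\ell$ of $L$, let $\mu_\ell$ be the conjugacy class in $Q$ of its positive meridian. Its elements have order $p$, and $\mu_{-\ell}=\mu_\ell^{-1}$.

\begin{lemm}\label{structure}
\leavevmode
\begin{enumerate}
\item The class $\mu_\ell$ determines the oriented component $\ell$. The image in $H_1(N)$ of the centralizer of an element of $\mu_\ell$ spans the line $\bbQ[\ell]$.
\item For generic $\xi$, the rotations through $2\pi/p$ in $\Delta_\xi$ are exactly the elements of the classes $\mu_\ell$ with $\xi(\ell)>0$.
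\item The group $Q$ is indecomposable and has trivial center.
\end{enumerate}
\end{lemm}

\begin{proof}
An element $g\in\mu_\ell$ has finite order, so it lies in $\Delta_\xi$. By (F1), its fixed set in $\bbH^2\times\bbR$ is a single line. This line covers $\ell$, and since $p>2$ the sense of the rotation recovers the orientation of $\ell$. The centralizer of $g$ preserves the line. The stabilizer of the line is the abelian group generated by $g$ and a longitude of $\ell$. This proves (1).

The rotations through $2\pi/p$ in $\Delta_\xi$ are the positive loops around the cone points of the fiber. These are the positive meridians of the components of $L$, oriented so as to cross the fiber positively. This proves (2).

By (1), a central element of $Q$ has homology class in $\bbQ[\gamma_1]\cap\bbQ[\gamma_2]=0$. It therefore lies in $\Delta_\xi$, and it is trivial by (F2). Now suppose that $Q=H\times H'$. The groups $H\cap\Delta_\xi$ and $H'\cap\Delta_\xi$ are commuting normal subgroups of $\Delta_\xi$. By (F2) one of them is trivial, say the first. Then $\xi$ embeds $H$ in $\bbZ$. So $H$ is an abelian direct factor of $Q$, hence central, hence trivial.
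\end{proof}

The next statement recovers the orientation $L_\Phi$, up to one overall sign, from the group $Q$ and the class $e_\Phi$.

\begin{prop}\label{rigidity}
Let $\Phi$ and $\Psi$ be half-systems, and let $\varphi$ be an automorphism of $Q$ with $\varphi^*e_\Psi=e_\Phi$. Then there are a sign $\kappa$ and a bijection $\ell\mapsto\ell'$ from the components of $L_\Phi$ to those of $L_\Psi$ such that $\varphi(\mu_\ell)=\mu_{\ell'}^{\kappa}$ for all $\ell$.
\end{prop}

\begin{proof}
Choose a primitive class $\xi$ outside finitely many hyperplanes, so that both $\xi$ and $\xi\circ\varphi$ are generic. Then $\varphi$ restricts to an isomorphism $\Delta_{\xi\circ\varphi}\to\Delta_\xi$. By (F3) it multiplies all rotation angles by one sign $\kappa_0$.

Let $\ell$ be an oriented component with $(\xi\circ\varphi)(\ell)>0$. By {\bf Lemma \ref{structure}}, there is a unique oriented component $\ell^\varphi$ such that $\xi(\ell^\varphi)>0$ and
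\begin{equation}\label{meridians}
\varphi(\mu_\ell)=\mu_{\ell^\varphi}^{\kappa_0}.
\end{equation}
Comparing centralizers gives $\varphi_*[\ell]=\lambda[\ell^\varphi]$ for some $\lambda\in\bbQ$, and evaluating $\xi$ shows that $\lambda>0$. Setting $(-\ell)^\varphi=-\ell^\varphi$, we obtain a permutation of the oriented components of $L$ for which both conclusions hold. In particular, $\varphi_*$ permutes the $2k$ rays $\bbQ_{>0}[\gamma_s]$, $s\in A^*$.

Next we show that $\varphi_*$ preserves the line $\bbQ\zeta$. Write $\varphi_*[N]=d[N]$ with $d\neq0$. The triple cup product on $H^1(N)$, viewed as an element of $\Lambda^3H_1(N)$, is $\zeta\wedge\varpi$, where $\varpi\in\Lambda^2H_1(\Sigma)$ is non-degenerate. The map $\varphi_*$ multiplies this element by $d$. Since $k\geq2$, we have $x\wedge\varpi\neq0$ for every non-zero $x\in H_1(\Sigma)$. So $\bbQ\zeta$ is exactly the set of $x\in H_1(N)$ with $x\wedge\zeta\wedge\varpi=0$, and it is preserved.

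The hypothesis gives $\varphi_*(e_\Phi\cap[N])=d\,(e_\Psi\cap[N])$. Since $\varphi_*$ preserves both $\bbQ\zeta$ and the span of the $[\gamma_s]$, equation \eqref{euler} yields
$$\sum_{s\in\Phi}\varphi_*[\gamma_s]=d\sum_{s\in\Psi}[\gamma_s].$$
By linear independence, $\varphi_*$ takes the rays indexed by $\Phi$ to the rays indexed by $\sgn(d)\Psi$. Thus, for every component $\ell$ of $L_\Phi$, the oriented curve $\ell'=\sgn(d)\,\ell^\varphi$ is a component of $L_\Psi$. By \eqref{meridians} we may take $\kappa=\kappa_0\sgn(d)$.
\end{proof}

\section{Classification of products}\label{products}

\subsection{Monodromy multisets}
Let $S(\Phi)$ be the multiset of the values $\chi(\mu_\ell)$, where $\ell$ runs over the components of $L_\Phi$.

\begin{lemm}\label{multiset}
If $S(\Psi)=vS(\Phi)$ for some $v\in A^*$, then $\Psi=v\Phi$.
\end{lemm}

\begin{proof}
By \eqref{weights}, the multiplicity of $x\in A^*$ in $S(\Phi)$ is $2\cdot\mathbf 1_\Phi(x)+\mathbf 1_\Phi(-x/2)$. Hence $\Phi$ is the set of elements of multiplicity at least two. The same holds for $\Psi$, and the claim follows.
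\end{proof}

\subsection{The classification theorem}

\begin{theo}\label{classification}
Let $Y$ be a closed symplectic manifold, possibly a point, whose fundamental group has trivial center. Let $n\geq1$ and $r\geq0$. For half-systems $\Phi_1,\dots,\Phi_n$ and $\Psi_1,\dots,\Psi_n$ put
$$P=\prod_{i=1}^nX_{\Phi_i}\times T^{2r}\times Y,\qquad P'=\prod_{i=1}^nX_{\Psi_i}\times T^{2r}\times Y.$$
The following are equivalent.
\begin{enumerate}
\item $P\sim P'$.
\item There is a homotopy equivalence $f\colon P\to P'$ with $f^*c_1(P')=c_1(P)$ in rational cohomology.
\item There are a permutation $\sigma$ and units $v_i\in A^*$ such that $\Psi_{\sigma(i)}=v_i\Phi_i$ for all $i$, and such that $\prod v_i=\pm1$ if $r=0$.
\end{enumerate}
\end{theo}

\begin{proof}
It is clear that (1) implies (2).

Assume (3). After reordering the factors, we may take $\sigma$ to be the identity. Suppose first that $r=0$. Since $X_{-\Psi_1}\sim X_{\Psi_1}$, we may assume that $\prod v_i=1$. Then {\bf Propositions \ref{symmetry} and \ref{transfer}} give
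$$\prod X_{\Psi_i}\sim\prod M_{\Phi_i}[v_i]\sim\prod M_{\Phi_i}[1]=\prod X_{\Phi_i}.$$
If $r\geq1$, write one factor $T^2$ as $S^1[v_0]$, where $A$ acts trivially on $S^1$ and $v_0=\prod v_i^{-1}$. The same argument applies to these $n+1$ factors. This proves (1).

Assume (2). We deduce (3) in three steps.

\smallskip
\noindent\emph{Step 1: the factors are permuted.}
Put $\Gamma=\pi_1(Y)$. Both $P$ and $P'$ have fundamental group $G^n\times\bbZ^{2r}\times\Gamma$. By {\bf Lemma \ref{structure}}, the center of this group is
$$C=\bbZ\vartheta_1\oplus\dots\oplus\bbZ\vartheta_n\oplus\bbZ^{2r}.$$
The quotient by $C$ is $K=Q_1\times\dots\times Q_n\times\Gamma$, where each $Q_i$ is a copy of $Q$. It has trivial center. The map $f$ induces automorphisms $B$ of $C$ and $\varphi$ of $K$.

For an element $g\in K$ of order $p$, choose a lift $\tilde g$ to the fundamental group and let $\rho(g)\in C/pC$ be the class of $\tilde g^{\,p}$. This depends only on the conjugacy class of $g$, and
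\begin{equation}\label{natural}
\rho(\varphi(g))=B\rho(g).
\end{equation}
If $g\in\Gamma$, then $\rho(g)=0$. If $g\in Q_i$, take a lift $(g,m)$ as in \eqref{group}. Its $p$-th power is $(1,pm)$, so
\begin{equation}\label{root}
\rho(g)=\chi(g)\,\vartheta_i.
\end{equation}
This is non-zero when $g$ is a meridian. Therefore $\varphi(Q_i)$ is not contained in $\Gamma$.

By {\bf Lemma \ref{factors}}, there is a permutation $\sigma$ such that $\varphi$ restricts to isomorphisms $\varphi_i\colon Q_i\to Q_{\sigma(i)}$. Moreover $\varphi(\Gamma)=\Gamma$, since $\Gamma$ is the centralizer of $Q_1\times\dots\times Q_n$.

\smallskip
\noindent\emph{Step 2: the Chern classes match factor by factor.}
We restrict the equation $f^*c_1(P')=c_1(P)$ to the $i$-th factor $X$ of $P$. By {\bf Lemma \ref{chern}}, the right side becomes $q^*e_{\Phi_i}$. On the left side, the torus contributes nothing.

The class $c_1(X_{\Psi_j})$ comes from $H^2(Q_j)$, so its pullback is determined by the induced homomorphism $G\to Q_j$. By Step 1 this homomorphism is trivial for $j\neq\sigma(i)$. For $j=\sigma(i)$ the pullback is $q^*\varphi_i^*e_{\Psi_{\sigma(i)}}$.

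To treat $c_1(Y)$, consider the composite
$$X\times Y\hookrightarrow P\overset{f}{\longrightarrow}P'\longrightarrow Y.$$
Its restriction to $X$ is trivial on $\pi_1$ by Step 1. Its restriction to $Y$ is an isomorphism on $\pi_1$ because $\varphi(\Gamma)=\Gamma$. That restriction is also an isomorphism on the higher homotopy groups, because the other factors of $P$ and $P'$ are aspherical. Hence it is a homotopy equivalence. By {\bf Lemma \ref{vanishing}}, the pullback of $c_1(Y)$ to $X$ vanishes.

Since $q^*$ is injective, we conclude that $\varphi_i^*e_{\Psi_{\sigma(i)}}=e_{\Phi_i}$.

\smallskip
\noindent\emph{Step 3: the units.}
By {\bf Proposition \ref{rigidity}}, there are a sign $\kappa_i$ and a bijection $\ell\mapsto\ell'$ from the components of $L_{\Phi_i}$ to those of $L_{\Psi_{\sigma(i)}}$ with $\varphi_i(\mu_\ell)=\mu_{\ell'}^{\kappa_i}$. Equations \eqref{natural} and \eqref{root} give
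$$\chi(\mu_\ell)\,B\vartheta_i=\kappa_i\,\chi(\mu_{\ell'})\,\vartheta_{\sigma(i)}\qquad\text{in }C/pC.$$
Thus $B\vartheta_i=b_i\vartheta_{\sigma(i)}$ in $C/pC$ for some $b_i\in A^*$. Put $v_i=\kappa_ib_i$. Then $\chi(\mu_{\ell'})=v_i\chi(\mu_\ell)$ for every $\ell$, that is, $S(\Psi_{\sigma(i)})=v_iS(\Phi_i)$. {\bf Lemma \ref{multiset}} gives $\Psi_{\sigma(i)}=v_i\Phi_i$.

If $r=0$, then $B\in GL_n(\bbZ)$, and its reduction modulo $p$ is a monomial matrix with entries $b_i$. Taking determinants gives $\prod b_i=\pm1$, and hence $\prod v_i=\pm1$.
\end{proof}

\section{Application to cancellation and factorization}\label{applications}

Let $\Phi_0=\{1,\dots,k\}$. The sum of its elements is $(p^2-1)/8$, which is non-zero modulo $p$. Hence $v\Phi_0=\Phi_0$ only for $v=1$. We write $X_v=X_{v\Phi_0}$. By {\bf Proposition \ref{symmetry}}, the deformation class of $X_v$ depends only on the image of $v$ in $A^*/\{\pm1\}$, a cyclic group of order $k$. For $Y$ as in {\bf Theorem \ref{classification}}, the case $r=0$ of that theorem reads
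\begin{equation}\label{law}
\prod_{i=1}^nX_{v_i}\times Y\ \sim\ \prod_{i=1}^nX_{w_i}\times Y
\quad\Longleftrightarrow\quad
\prod_{i=1}^nv_i=\pm\prod_{i=1}^nw_i .
\end{equation}

\begin{theo}\label{cancel}
For every prime $p\geq5$, the $k=(p-1)/2$ symplectic structures $X_1,\dots,X_k$ on the closed aspherical four-manifold $X$ have the following properties.
\begin{enumerate}
\item They are pairwise deformation inequivalent. In fact, no homotopy equivalence of $X$ takes the first Chern class of one to that of another.
\item They stay pairwise inequivalent after multiplication by any closed symplectic manifold whose fundamental group has trivial center. This includes all simply connected ones and all surfaces of genus different from one.
\item The products $X_1\times T^2,\dots,X_k\times T^2$ are all deformation equivalent. The same holds with $T^2$ replaced by $Z\times S^1$, for any closed connected cosymplectic manifold $Z$.
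\end{enumerate}
\end{theo}

\begin{proof}
Parts (1) and (2) are the case $n=1$, $r=0$ of {\bf Theorem \ref{classification}}. For (3), let $A$ act trivially on $Z$. Then {\bf Propositions \ref{symmetry} and \ref{transfer}} give
$$X_v\times(Z\times S^1)\sim M_{\Phi_0}[v]\times Z[1]\sim M_{\Phi_0}[1]\times Z[v]\sim X_1\times(Z\times S^1).\qedhere$$
\end{proof}

Multiplying by powers of $S^2$ gives, in every even dimension at least four, a closed manifold with arbitrarily many inequivalent symplectic forms whose products with $T^2$ are equivalent.

\begin{coro}\label{roots}
For every $m\geq2$ there are two symplectic forms on a closed four-manifold whose $n$-th Cartesian powers are deformation equivalent if and only if $m$ divides $n$.
\end{coro}

\begin{proof}
Choose a prime $p\equiv1\bmod 2m$ and an element $v$ of order $m$ in $A^*/\{\pm1\}$. By \eqref{law}, we have $X_v^{\,n}\sim X_1^{\,n}$ exactly when $v^n=\pm1$.
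\end{proof}

\begin{coro}
There are closed symplectic eight-manifolds with arbitrarily many factorizations into two indecomposable symplectic four-manifolds, counted up to order and deformation equivalence. All the factors can be taken to be diffeomorphic.
\end{coro}

\begin{proof}
The center of $\pi_1(X)$ has rank one, whereas for a product of two closed oriented surfaces it has even rank. So $X$ is not such a product. By \eqref{law} we have $X_1\times X_1\sim X_v\times X_{v^{-1}}$ for all $v$. There are $\lfloor k/2\rfloor+1$ unordered pairs $\{v,v^{-1}\}$ in $A^*/\{\pm1\}$, and they give distinct factorizations by {\bf Theorem \ref{cancel}}(1).
\end{proof}

\begin{rema}
Hirschi and Wang \cite[\S5]{HW} prove that if two simply connected symplectic four-manifolds have deformation equivalent products with $S^2$, then a homeomorphism matches their first Chern classes and their Gromov--Witten invariants. {\bf Theorem \ref{cancel}} shows that the corresponding statement for $T^2$ and arbitrary fundamental groups fails already for the first Chern class.
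\end{rema}

\end{document}
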